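\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\title{\bf Covariant actions for exact bouncing cosmologies:\\
Gauss-Bonnet gravity with torsion, and universes\\
with arbitrarily large inhomogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bounce of loop quantum cosmology has been obtained from modified
Gauss-Bonnet gravity for a homogeneous stiff fluid, in an approximation
that fails at the bounce. We remove first the approximation and then the
homogeneity. With an independent Lorentz connection, an elementary
function $f(\cR,\cG)$ of the Ricci scalar and the Gauss-Bonnet term gives
the loop quantum cosmology equations exactly, for all matter with positive
density that obeys the null energy condition. For inhomogeneous universes
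we use a second action with the same Friedmann equation, the cuscuton
action of Afshordi and Giesel. We prove that all smooth Gowdy symmetric
data on the three-torus, with a massless scalar field and gravitational
waves of any amplitude, evolve into a smooth, causally geodesically
complete universe that bounces once. Its mean density obeys the loop
quantum cosmology Friedmann equation exactly.
\end{abstract}

\section{Introduction}

In general relativity a contracting universe filled with ordinary matter
usually ends at a singularity, where geodesics stop after a finite affine
length. Loop quantum cosmology replaces this ending by a bounce. For a
flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe with Hubble
function $H$, energy density $\rho$, and pressure $p$, its effective
equations are~\cite{APS}
\begin{equation}
H=\frac{\sin 2\lambda b}{2\lambda}\,,\qquad
\rho=\rho_c\sin^2\lambda b\,,\qquad
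\dot b=-\frac{\kappa}{2}(\rho+p)\,.
\label{lqc}
\end{equation}
Here $\kappa=8\pi$ in geometric units, $\rho_c$ is the critical density,
$\lambda^2=3/(\kappa\rho_c)$, and $b$ is the connection variable. They
imply the modified Friedmann equation
\begin{equation}
H^2=\frac13\kappa\rho\left(1-\frac{\rho}{\rho_c}\right).
\label{friedmann}
\end{equation}

A covariant action for these equations is needed if one wants to ask what
happens in a less symmetric universe. Sotiriou~\cite{Sotiriou} found one
by applying order reduction to $f(R)$ gravity. Terrucha, Vernieri, and
Lemos~\cite{TVL} carried the method over to the Gauss-Bonnet term $G$ and
obtained the Lagrangian
$R+\frac{3}{40\kappa\rho_c}|G|\ln(|G|/\rho_c^2)$, for a stiff fluid and
zero cosmological constant. Wider families followed~\cite{Barros,Miranda}.
These are first order results in $\rho/\rho_c$, so they do not reach the
bounce. Whether the bounce is smooth and dynamically viable was left open
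in~\cite{TVL}.

Several constructions go past first order. Palatini $f(R)$ Lagrangians
have been found numerically, or as fits, for a massless scalar
field~\cite{OlmoSingh,Delhom}. Nonpolynomial metric
Lagrangians~\cite{Helling,Chinaglia} and mimetic
ones~\cite{Chamseddine,Langlois} yield Eq.~\eqref{friedmann} through a
multivalued function. The most complete result we know is that of
Afshordi and Giesel~\cite{AG}. Their closed-form action contains a
cuscuton~\cite{ACG}, a scalar field that selects a foliation and does not
propagate, and it yields Eq.~\eqref{lqc} for any matter with $\rho+p>0$.
They treat the homogeneous background and defer the perturbations.

Less is known beyond homogeneity. Other cuscuton bounces are linearly
stable~\cite{Boruah,Quintin}, and a bounce driven by a ghost field has been
followed numerically~\cite{Xue}. The standard nonlinear test is the Gowdy
model, which has two commuting Killing vectors and local gravitational
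degrees of freedom. Its polarized sector has been found to bounce in the
effective dynamics of the hybrid quantization~\cite{Brizuela,Tarrio}, a
gauge-fixed scheme in which loop corrections are applied to the
homogeneous modes. We know of no proof that a covariant action for
Eq.~\eqref{friedmann} removes the singularity when the inhomogeneities are
large.

We obtain two results. The first is an exact counterpart of the
Lagrangian of~\cite{TVL}. Once the connection is varied independently, a
single-valued function of the Ricci and Gauss-Bonnet scalars gives
Eq.~\eqref{lqc} for all matter with $\rho>0$ and $\rho+p\geq0$, with no
order reduction and no added scalar field. This action has a ghost in the
remote past, so for the question of viability we turn to the action
of~\cite{AG}. Our second and main result is that in this theory every
smooth Gowdy symmetric universe with a massless scalar field, the stiff
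matter of~\cite{TVL}, passes through a bounce and is causally geodesically
complete. Both wave polarizations and a cosmological constant
$0\leq\Lambda<\kappa\rho_c$ are allowed, and no smallness is assumed.

In Sec.~\ref{sec:action} we give the Gauss-Bonnet action and its field
equations, and in Sec.~\ref{sec:friedmann} we deduce Eq.~\eqref{lqc} from
them. In Sec.~\ref{sec:gowdy} we write the inhomogeneous field equations
of the cuscuton action. In Sec.~\ref{sec:bounds} we derive the Friedmann
equation for the mean density, along with bounds that do not depend on the
data. These give the bounce in Sec.~\ref{sec:bounce} and completeness in
Sec.~\ref{sec:complete}. Section~\ref{sec:conclusions} has the
conclusions.

\section{Modified Gauss-Bonnet gravity with torsion and its field
equations}
\label{sec:action}

The variables are a tetrad $e^I$, with metric $g_{ab}$ of signature
$(-+++)$ and volume form $\mathrm{vol}$, and a Lorentz connection
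$\omega^{IJ}$, with curvature $\Omega^{IJ}$. Define the Ricci and
Gauss-Bonnet scalars of the connection by
\begin{equation}
\cR\,\mathrm{vol}=\tfrac12\epsilon_{IJKL}\,e^I\wedge e^J\wedge\Omega^{KL},
\qquad
\cG\,\mathrm{vol}=\epsilon_{IJKL}\,\Omega^{IJ}\wedge\Omega^{KL},
\label{scalars}
\end{equation}
with $\epsilon_{0123}=1$. They reduce to $R$ and $G$ when the torsion
vanishes. The action is
\begin{equation}
S=\frac{1}{2\kappa}\int f(\cR,\cG)\,\mathrm{vol}
+S_{\rm matter}(g_{ab},\psi)\,,
\end{equation}
where the matter fields $\psi$ couple only to the metric. Denoting partial
derivatives by subscripts, we have
$\delta(f\,\mathrm{vol})=f_\cR\,\delta(\cR\,\mathrm{vol})
+f_\cG\,\delta(\cG\,\mathrm{vol})
+(f-\cR f_\cR-\cG f_\cG)\,\delta\mathrm{vol}$.
The form $\cG\,\mathrm{vol}$ does not contain the tetrad, and
$\delta\Omega^{IJ}=D\delta\omega^{IJ}$, with $D$ the exterior covariant
derivative. The field equations are therefore
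\begin{align}
f_\cR\left(\cR_{ab}-\tfrac12\cR g_{ab}\right)
+\tfrac12\left(\cR f_\cR+\cG f_\cG-f\right)g_{ab}&=\kappa T_{ab}\,,
\label{tetradeq}\\
D\left(f_\cR\,e^I\wedge e^J+4f_\cG\,\Omega^{IJ}\right)&=0\,,
\label{conneq}
\end{align}
where $\cR_{ab}$ is the Ricci tensor of the connection and $T_{ab}$ is the
stress-energy tensor.

We choose
\begin{equation}
f=\cR-6W+\frac{6}{\lambda^2}\sin^2\!\big(\lambda\sqrt W\big)\,,\qquad
W=\frac{\cR+\sqrt{\cR^2-6\cG}}{12}\,.
\label{lagrangian}
\end{equation}
Since $\sin^2(\lambda\sqrt W)$ is an entire function of $W$, this
Lagrangian is single-valued and analytic on the domain $\cR^2>6\cG$. At
low curvature it is $\cR-2\lambda^2W^2+\dots$. The invariant
$\sqrt{R^2-6G}$ has been used before to build metric theories with second
order Friedmann equations~\cite{Gao}, and it is known that a variable
Gauss-Bonnet coupling sources torsion~\cite{Toloza}.

\section{Exact modified Friedmann equation}
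\label{sec:friedmann}

The flat FLRW configurations that are invariant under translations,
rotations, and reflections are
\begin{equation}
e^0=dt\,,\qquad e^i=a(t)\,dx^i\,,\qquad
\omega^{0i}=b(t)\,e^i\,,\qquad\omega^{ij}=0\,.
\end{equation}
The torsion is proportional to $b-H$, with $H=\dot a/a$. The curvature is
$\Omega^{ij}=X\,e^i\wedge e^j$ and $\Omega^{0i}=Y\,e^0\wedge e^i$, where
$X=b^2$ and $Y=\dot b+Hb$. Hence
\begin{equation}
\cR=6(X+Y)\,,\qquad\cG=24XY\,,\qquad\cR^2-6\cG=36(X-Y)^2\,.
\end{equation}
Regard $f$ as a function of $X$ and $Y$, so that $f_X=6(f_\cR+4Yf_\cG)$
and $f_Y=6(f_\cR+4Xf_\cG)$. The Einstein tensor of the connection has
frame components $3X$ and $-(X+2Y)\delta_{ij}$. The $0i$ components of
Eq.~\eqref{conneq} vanish identically, and what remains of
Eqs.~\eqref{tetradeq} and~\eqref{conneq} is
\begin{equation}
2\kappa\rho=f-Yf_Y\,,\qquad
\kappa(\rho+p)=2f_\cR(X-Y)=\tfrac13(Xf_X-Yf_Y)\,,\qquad
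\frac{d}{dt}\big(a^2f_Y\big)=2a^2bf_X\,.
\label{flrw}
\end{equation}

Suppose that $X>Y$. Then $W=X$ and $f=6Y+6\lambda^{-2}\sin^2\lambda b$, so
$f_Y=6$ and $bf_X=3\lambda^{-1}\sin2\lambda b$. The first and third of
Eqs.~\eqref{flrw} become $\rho=\rho_c\sin^2\lambda b$ and
$H=\sin(2\lambda b)/(2\lambda)$, and the second then becomes
$\kappa(\rho+p)=2(Hb-Y)=-2\dot b$. These are Eqs.~\eqref{lqc}.

Conversely, take a solution of Eqs.~\eqref{lqc} with $\rho>0$ and
$\rho+p\geq0$. As $\sin\lambda b$ never vanishes, we can shift $b$ by a
multiple of $\pi/\lambda$ so that $0<\lambda b<\pi$ at all times. Then
$H<b$, and
\begin{equation}
X-Y=b(b-H)+\frac{\kappa}{2}(\rho+p)>0\,.
\end{equation}
So the whole history lies in the domain of $f$ and solves
Eqs.~\eqref{flrw}. Note also from Eqs.~\eqref{flrw} that, when $\rho+p>0$,
the condition $X>Y$ is equivalent to $f_\cR>0$, i.e., to a positive
effective gravitational coupling.

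This is our first result. {\it Every solution of Eqs.~\eqref{lqc} with
$\rho>0$ and $\rho+p\geq0$ is an exact solution of the
theory~\eqref{lagrangian}, and the Lagrangian is analytic along it, bounce
included. For $\rho+p>0$ the theory has no other flat FLRW solutions with
$f_\cR>0$.} No equation of state was used, and a cosmological constant
can be included in $\rho$ and $p$. Instants with $\rho+p=0$, such as the
turning points of an oscillating scalar field, are covered, although they
lie outside the regular branch of~\cite{AG}.

The independent connection cannot simply be dropped. In a purely metric
theory with minimal coupling, the field equations determine $T_{ab}$ from
the metric. But Eqs.~\eqref{lqc} give the same de Sitter metric for the
constant densities $\rho$ and $\rho_c-\rho$. Thus no single-valued metric
Lagrangian has all the solutions found above.

The Lagrangian~\eqref{lagrangian} does have a defect. Replace $a$ and $b$
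in direction $i$ by $ae^{\beta_i}$ and $b+c_i$, with
$\sum\beta_i=\sum c_i=0$. The scalars $\cR$ and $\cG$ do not change at
first order, and Eq.~\eqref{scalars} gives the quadratic Lagrangian
$a^3\sum(2f_\cR c_i\dot\beta_i-mc_i^2)$, with $m=f_\cR-4b\dot f_\cG$.
Eliminating $c_i$ leaves $a^3(f_\cR^2/m)\sum\dot\beta_i^2$. The last of
Eqs.~\eqref{flrw} gives $m/f_\cR=-1+(2H+\dot f_\cR/f_\cR)/b$. For constant
$p/\rho>-1$ this tends to $-1$ in the remote past, where
$b\to\pi/\lambda$ and $f_\cR\propto t^{-2}$. The shear then has negative
kinetic energy. We therefore study inhomogeneities with a different
action for the same Eqs.~\eqref{lqc}.

\section{Cuscuton action and inhomogeneous field equations}
\label{sec:gowdy}

In the action of Afshordi and Giesel~\cite{AG} the variable $b$ is a
scalar field with timelike gradient. Adding a massless scalar field $\psi$
and a cosmological constant $0\leq\Lambda<\kappa\rho_c$, it reads
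\begin{equation}
S=\frac{1}{2\kappa}\int d^4x\sqrt{-g}\left[R-2\Lambda
-8\sin^2(\lambda b)\sqrt{-\nabla_ab\nabla^ab}
+\frac{6}{\lambda^2}\sin^4(\lambda b)
-\kappa\nabla_a\psi\nabla^a\psi\right].
\label{cuscuton}
\end{equation}
From now on the time coordinate is $t=\pi/(2\lambda)-b$, a dot means
$d/dt$, and $N$ and $u^a$ are the lapse and the future unit normal of the
slices of constant $t$. Define
\begin{equation}
H=\frac{\sin2\lambda t}{2\lambda}\,,\qquad
s^2=\frac{\cos^2\lambda t}{\lambda^2}-\frac\Lambda3\,,\qquad
\mu=3H^2-3s^2\,,\qquad
\chi=\frac{1+\dot H}{N}=\frac{2\cos^2\lambda t}{N}\,.
\label{defs}
\end{equation}
Let $T\leq\pi/(2\lambda)$ be the first positive zero of $s^2$. For
$|t|<T$ we take $s>0$, and then $s\dot s=-H$. Variation of $b$ and of the
metric gives
\begin{equation}
\nabla_au^a=3H\,,\qquad
R_{ab}=\kappa\,\partial_a\psi\,\partial_b\psi-2\chi\,u_au_b
+(\mu+\chi)\,g_{ab}\,,
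\label{fieldeq}
\end{equation}
and variation of $\psi$ gives the wave equation.

We consider Gowdy symmetric universes on the three-torus,
\begin{equation}
g=-N^2dt^2+\ell^2dx^2+e^{2F}\gamma_{ij}\,dy^idy^j\,,\qquad
\det\gamma=1\,,\qquad i,j=2,3\,,
\label{metric}
\end{equation}
where $N$, $\ell$, $F$, $\gamma_{ij}$, and $\psi$ depend on $t$ and are
periodic in $x$. The matrix $\gamma$ carries the two wave polarizations
and ranges over the hyperbolic plane. We collect the waves and the matter
in a map $\Phi=(\gamma,\psi)$, whose target has the complete metric
$|d\Phi|^2=\frac14{\rm tr}(\gamma^{-1}d\gamma\,\gamma^{-1}d\gamma)
+\kappa\,d\psi^2$. With $e_0=N^{-1}\partial_t$, $e_1=\ell^{-1}\partial_x$,
and $e_\pm=e_0\pm e_1$, we put
\begin{equation}
\begin{gathered}
\alpha=e_1\ln N\,,\qquad k=e_0\ln\ell\,,\qquad
q_0=e_0F-H\,,\qquad q_1=e_1F\,,\qquad\theta_\pm=H+q_0\pm q_1\,,\\
V_0=e_0\Phi\,,\qquad V_1=e_1\Phi\,,\qquad V_\pm=V_0\pm V_1\,.
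\end{gathered}
\label{variables}
\end{equation}
The first of Eqs.~\eqref{fieldeq} says that
$k=H-2q_0=3H-\theta_+-\theta_-$. The frame obeys
\begin{equation}
\nabla_{e_\pm}e_\pm=(k\pm\alpha)e_\pm\,,\qquad
\nabla_{e_\mp}e_\pm=-(k\mp\alpha)e_\pm\,,\qquad
[e_0,e_1]=\alpha e_0-ke_1\,.
\label{frame}
\end{equation}

The Ricci tensor of Eq.~\eqref{metric} has no components mixing $(t,x)$
with $y^i$. Writing $F_{\pm\pm}$ and $F_{+-}$ for the components of the
Hessian of $F$ along $e_\pm$, the others are determined by
\begin{align*}
R(e_\pm,e_\pm)-\kappa(e_\pm\psi)^2&=-2F_{\pm\pm}-2\theta_\pm^2-|V_\pm|^2\,,\\
R^i{}_j&=(F_{+-}+2\theta_+\theta_-)\,\delta^i_j
-\tfrac12e^{-2F}\,{\rm div}\big(e^{2F}\gamma^{-1}d\gamma\big)^i{}_j\,,\\
R(e_0,e_0)-\kappa(e_0\psi)^2&=-3\dot H/N-3H^2-6q_0^2-|V_0|^2
+e_1\alpha+\alpha^2+2q_1\alpha\,,
\end{align*}
where the divergence is that of the $(t,x)$ metric. By
Eq.~\eqref{fieldeq}, the first line and the trace of the second give
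\begin{equation}
F_{\pm\pm}=\chi-\theta_\pm^2-\tfrac12|V_\pm|^2\,,\qquad
F_{+-}=\chi+\mu-2\theta_+\theta_-\,.
\label{hessian}
\end{equation}
Now $F_{\pm\pm}=e_\pm\theta_\pm-(k\pm\alpha)\theta_\pm$ and
$F_{+-}=e_\mp\theta_\pm+(k\mp\alpha)\theta_\pm$. Taking differences and
sums, Eq.~\eqref{hessian} is equivalent to
\begin{align}
e_1(q_1\pm q_0)&=\tfrac32\left[s^2-(q_1\pm q_0)^2\right]
-\tfrac14|V_\pm|^2\,,
\label{constraint}\\
e_0\theta_\pm&=\pm\alpha\theta_\pm+\chi+\tfrac12\mu
-\tfrac12\theta_\pm^2-\theta_+\theta_--\tfrac14|V_\pm|^2\,.
\label{evolution}
\end{align}
The tracefree part of $R^i{}_j$ and the equation for $\psi$ combine into a
wave map equation,
\begin{equation}
\mathcal D_{e_\mp}V_\pm=-(k\mp\alpha)V_\pm-\theta_\mp V_\pm
-\theta_\pm V_\mp\,,
\label{wavemap}
\end{equation}
with $\mathcal D$ the covariant derivative of the target. Finally,
$R(e_0,e_0)$ gives
\begin{equation}
e_1\alpha+\alpha^2+2q_1\alpha=3s^2+6q_0^2+|V_0|^2-\frac3N\,.
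\label{lapse}
\end{equation}
Equations~\eqref{constraint}--\eqref{lapse}, with $k=H-2q_0$, are all the
field equations.

Initial data at a time $t_0$ are smooth periodic values of
$\ell>0$, $F$, $q_0$, $\Phi$, and $V_0$ that satisfy the
constraints~\eqref{constraint}. Integrating these over a period shows that
$s^2\geq0$, with equality only for the homogeneous vacuum data
$q_0=q_1=0$, $V_\pm=0$. Leaving this case aside, we have $|t_0|<T$.

\section{Modified Friedmann equation and bounds for inhomogeneous
universes}
\label{sec:bounds}

Half the sum and half the difference of Eqs.~\eqref{constraint} are
\begin{equation}
e_1q_1=\tfrac32\left(s^2-q_0^2-q_1^2\right)
-\tfrac14\left(|V_0|^2+|V_1|^2\right),\qquad
e_1q_0=-3q_0q_1-\tfrac12V_0\cdot V_1\,.
\label{constraint2}
\end{equation}
Let $\langle\,\cdot\,\rangle$ be the average over the $x$ circle with
respect to proper length, and define the mean density by
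\begin{equation}
\kappa\bar\rho=\Lambda+\left\langle\tfrac12|V_0|^2+\tfrac12|V_1|^2
+3q_0^2+3q_1^2\right\rangle .
\label{meandensity}
\end{equation}
It is the sum of the vacuum energy, the average energy density of $\psi$,
and nonnegative gravitational terms that vanish in an FLRW universe. Since
$\langle e_1q_1\rangle=0$, Eq.~\eqref{constraint2} gives
$\kappa\bar\rho=\Lambda+3s^2$. So, with no approximation,
\begin{equation}
\bar\rho=\rho_c\cos^2\lambda t\,,\qquad
H^2=\frac13\kappa\bar\rho\left(1-\frac{\bar\rho}{\rho_c}\right).
\label{meanfriedmann}
\end{equation}

The local density has no such bound. For example, take $\ell=1$, $q_0=0$,
$\Phi$ constant, and any periodic $q_1$ of zero mean with $|q_1|\leq s/2$
and $e_1q_1\leq s^2$. The constraints are solved by any $V_0$ with
$|V_0|^2=6(s^2-q_1^2)-4e_1q_1$. This is positive, and it is as large as we
like where $q_1$ falls steeply. Equation~\eqref{meanfriedmann} alone thus
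does not exclude a singularity before $t=0$. We need three pointwise
bounds.

First, at the maximum and at the minimum of $q_1\pm q_0$ on a slice, the
left side of Eq.~\eqref{constraint} vanishes. Hence, everywhere,
\begin{equation}
|q_0|+|q_1|\leq s\,.
\label{qbound}
\end{equation}
This type of argument goes back to Malec and \'O~Murchadha~\cite{Malec},
and was used by Rendall~\cite{Rendall} for constant mean curvature slices
of the present symmetry in general relativity.

Second, Eq.~\eqref{lapse} is a linear equation for the lapse,
\begin{equation}
-e_1e_1N-2q_1e_1N+\left(3s^2+6q_0^2+|V_0|^2\right)N=3\,,
\label{lapselinear}
\end{equation}
and evaluating it at the maximum of $N$ gives $N\leq1/s^2$. The
coefficient of $N$ contains $3s^2$ where general relativity has
$3H^2-\Lambda$, and so it stays positive when $H$ crosses zero.

Third, we bound $\alpha$ and $1/N$ without any bound on $V_0$. Define
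$Z_\pm=\alpha+6q_1\pm3q_0$. Equations~\eqref{lapse}
and~\eqref{constraint2} give
\begin{equation}
\begin{split}
e_1Z_\pm=12s^2-\frac3N
&-\left[(\alpha+q_1)^2+3\left(q_0\pm\tfrac32q_1\right)^2
+\tfrac54q_1^2\right]\\
&-\tfrac12\left[|V_0|^2\pm3V_0\cdot V_1+3|V_1|^2\right].
\end{split}
\end{equation}
The second bracket is nonnegative. Since
$Z_\pm=(\alpha+q_1)\pm3(q_0\pm\frac32q_1)+\frac12q_1$, the Cauchy-Schwarz
inequality shows that $Z_\pm^2$ is at most $1+3+\frac15=\frac{21}5$ times
the first bracket. Therefore
\begin{equation}
e_1Z_\pm\leq12s^2-\frac3N-\frac5{21}Z_\pm^2\,.
\label{riccati}
\end{equation}
At the extrema of $Z_\pm$, using $3/N\geq3s^2$, this gives
$Z_\pm^2\leq\frac{189}5s^2<(6.2\,s)^2$. Together with
$\alpha=\frac12(Z_++Z_-)-6q_1$, we find
\begin{equation}
|\alpha+6q_1\pm3q_0|\leq6.2\,s\,,\qquad|\alpha|\leq13\,s\,.
\label{abound}
\end{equation}
Now extend the fields periodically to the real line and average
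Eq.~\eqref{riccati} over any interval of proper length $1/(13s)$. The
average of $3/N$ is at most $(12+13\times12.4)s^2<174s^2$. By
Eq.~\eqref{abound}, $\ln N$ varies by at most $1$ on the interval, so
$3/N<600s^2$ throughout it. We conclude that
\begin{equation}
\frac{1}{200\,s^2}\leq N\leq\frac1{s^2}\,.
\label{Nbound}
\end{equation}
The constants in Eqs.~\eqref{qbound}, \eqref{abound}, and~\eqref{Nbound}
are the same for all solutions and all times.

\section{Bouncing cosmology with arbitrarily large inhomogeneities}
\label{sec:bounce}

We first construct the solution for a short time. Choose global
coordinates on the target, and treat
$U=(\ln\ell,F,\Phi,\theta_\pm,V_\pm)$ as independent unknowns, with $q_0$,
$q_1$, $k$, $V_0$, and $V_1$ expressed algebraically through them. Evolve
$U$ by $e_0\ln\ell=k$, $e_0F=H+q_0$, $e_0\Phi=V_0$, and
Eqs.~\eqref{evolution} and~\eqref{wavemap}, writing $V_\mp$ for
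$e_\mp\Phi$ in the Christoffel term of the last.

The lapse is defined on each slice by Eq.~\eqref{lapselinear}. For $|t|<T$
the coefficient of $N$ is positive. By the maximum principle and the
Fredholm alternative there is a unique periodic solution, and it is at
least $3$ divided by the maximum of that coefficient. The pair $(N,e_1N)$
solves a linear first order system in $x$ whose coefficients are smooth
functions of $t$ and $U$, with no derivatives of $U$. So, while $U$ is
bounded, $(N,\alpha)$ depends smoothly on $U$, is Lipschitz in $U$ in the
$C^0$ norm, and has $C^{n+1}$ norm at most $C_n(1+\|U\|_{C^n})$.

The evolution is thus a diagonal hyperbolic system with speeds $0$ and
$\pm N/\ell$, whose nonlocal coefficients lose no derivatives. The usual
iteration along characteristics applies: on a short interval the iterates
are bounded in $C^1$ and contract in $C^0$, and higher derivatives obey
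linear estimates. It gives a unique smooth solution, which continues within
$|t|<T$ as long as $\|U\|_{C^1}$ stays bounded.

Next we check that the constraints are preserved. The difference of the two
Eqs.~\eqref{wavemap} is $e_0V_1-e_1V_0=\alpha V_0-kV_1$. By
Eq.~\eqref{frame} this gives $e_0(e_1\Phi-V_1)=-k(e_1\Phi-V_1)$, so
$V_1=e_1\Phi$ persists. Let $\mathcal S_\pm$ and $\mathcal E_\pm$ be the
right sides of Eqs.~\eqref{constraint} and~\eqref{evolution}, and put
$\cC_\pm=\pm e_1\theta_\pm-\mathcal S_\pm$. Using the commutator in
Eq.~\eqref{frame}, $e_1\chi=-\alpha\chi$, and $e_0\mu=6H\chi$, we get
\begin{equation*}
e_0\cC_+=(\alpha-3H)(\cC_++\mathcal S_++\mathcal E_+-\chi)
+\theta_+\Big(e_1\alpha+\cC_-+\mathcal S_-+3\mathcal E_+
-\frac{3\dot H}{N}\Big)+\tfrac14e_-|V_+|^2\,.
\end{equation*}
Here
\begin{align*}
\mathcal S_++\mathcal E_+-\chi
&=\theta_+(3H+\alpha-2\theta_+-\theta_-)-\tfrac12|V_+|^2\,,\\
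\tfrac14e_-|V_+|^2
&=-\tfrac12(k-\alpha+\theta_-)|V_+|^2-\tfrac12\theta_+V_+\cdot V_-\,.
\end{align*}
The terms free of $\cC_\pm$ then add up to
$\theta_+(e_1\alpha+\alpha^2+2q_1\alpha-3s^2-6q_0^2-|V_0|^2+3/N)$, which
vanishes by Eq.~\eqref{lapse}. The reflection $x\to-x$ gives the other
sign, so
\begin{equation}
e_0\cC_\pm=(\pm\alpha-3H)\,\cC_\pm+\theta_\pm\,\cC_\mp\,,
\end{equation}
and $\cC_\pm=0$ persists. Equations~\eqref{evolution}
and~\eqref{constraint2} now give $e_0q_1-e_1q_0=\alpha(H+q_0)-kq_1$. Hence
$e_0(e_1F-q_1)=-k(e_1F-q_1)$, and $q_1=e_1F$ persists too. We have a
solution of all the field equations, and the bounds of
Sec.~\ref{sec:bounds} apply to it.

It remains to bound $\|U\|_{C^1}$ for as long as the solution exists in a
given compact subinterval of $(-T,T)$. By Eqs.~\eqref{qbound},
\eqref{abound}, and~\eqref{Nbound}, the functions $N$, $1/N$, $\alpha$,
$k$, and $\theta_\pm$ are bounded there. Integration in $t$ bounds
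$\ln\ell$ and $F$. Equation~\eqref{wavemap} gives
\begin{equation}
\left|\big(\partial_t\mp N\ell^{-1}\partial_x\big)|V_\pm|^2\right|
\leq C\left(|V_+|^2+|V_-|^2\right).
\end{equation}
As usual for wave maps in one space dimension~\cite{Gu,Rendall}, we
integrate along the characteristics, take the supremum in $x$, and apply
Gronwall's inequality. This bounds $|V_\pm|$. The target being complete,
$\Phi$ stays in a compact set, and so $U$ is bounded.

The derivatives $\partial_xF$, $\partial_x\Phi$, and $\partial_xN$ are now
bounded. Equations~\eqref{constraint} and~\eqref{lapse} bound
$\partial_x\theta_\pm$ and $\partial_x\alpha$, and then
$\partial_t\partial_x\ln\ell=\partial_x(Nk)$ bounds $\partial_x\ell$. The
$x$ derivative of Eq.~\eqref{wavemap} is therefore a linear transport
system for $\partial_xV_\pm$ with bounded coefficients and sources, and
Gronwall's inequality bounds these as well. Thus the solution exists and
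is smooth on all of $(-T,T)$.

The spatial volume element $\sqrt h=\ell e^{2F}$ obeys
$\partial_t\ln\sqrt h=3NH=-3Ns^2\,\dot s/s$. With Eq.~\eqref{Nbound}, this
gives
\begin{equation}
\left(\frac{s(0)}{s(t)}\right)^{3/200}\leq
\frac{\sqrt h(t,x)}{\sqrt h(0,x)}\leq\left(\frac{s(0)}{s(t)}\right)^{3}.
\label{volume}
\end{equation}
Since $H$ has the sign of $t$, every volume element contracts from
infinite size, reaches a positive minimum at $t=0$, and expands to
infinite size.

\section{Geodesic completeness of the bouncing cosmology}
\label{sec:complete}

We must still exclude that a freely falling particle or a light ray
reaches $t=\pm T$ in finite affine length. In general relativity, future
completeness of expanding Gowdy universes is proved with the area $e^{2F}$
as time coordinate~\cite{Ringstrom,LeFloch}. Here the gradient of $F$ need
not be timelike, so we work directly along the geodesic. The equations are
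invariant under $t\to-t$, and it is enough to treat the future.

Take a future inextendible causal geodesic with affine parameter $\sigma$,
and let a prime denote $d/d\sigma$. Write its tangent as
$\xi^+e_++\xi^-e_-+\xi_\perp$, with $\xi_\perp$ along the $y^i$ directions
and $\xi^\pm\geq0$. Define $E$, $v\in[-1,1]$, and $z\in[0,1]$ by
\begin{equation}
E=\xi^++\xi^-\,,\qquad vE=\xi^+-\xi^-\,,\qquad
|\xi_\perp|^2=4z\,\xi^+\xi^-\,,
\end{equation}
with $z=0$ if $\xi_\perp=0$. Then $E\,d\sigma=N\,dt$. On a compact interval
of $t$ the tensor $\nabla u$ is bounded, so $|d\ln E/dt|$ is bounded and
the geodesic crosses the interval. Hence $t\to T$, and we may suppose that
$t>0$ and that $s$ is as small as we need.

Let $\eta_\pm=\frac12(e_\pm\gamma)(\xi_\perp,\xi_\perp)/
\gamma(\xi_\perp,\xi_\perp)$, or $\eta_\pm=0$ if $\xi_\perp=0$. The matrix
$\gamma^{-1}e_\pm\gamma$ has real eigenvalues of zero sum, so
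$\eta_\pm^2\leq\frac12|V_\pm|^2$. Put
\begin{equation}
A_\pm=\xi^\pm\theta_\pm\,,\qquad B_\pm=\xi^\pm\eta_\pm+zA_\mp\,,\qquad
B=\big(B_+^2+B_-^2\big)^{1/2}.
\end{equation}
Then $F'=A_++A_-$, and $F''$ is the Hessian of $F$ on the tangent,
\begin{equation*}
F''=(\xi^+)^2F_{++}+(\xi^-)^2F_{--}+2\xi^+\xi^-F_{+-}
-|\xi_\perp|^2\left[\theta_+\theta_-
+\tfrac12(\theta_+\eta_-+\theta_-\eta_+)\right].
\end{equation*}
Inserting Eq.~\eqref{hessian}, using $\frac12|V_\pm|^2\geq\eta_\pm^2$, and
completing squares, we obtain
\begin{equation}
F''\leq\chi E^2+2\mu\,\xi^+\xi^--(1-z^2)(A_+^2+A_-^2)-4(1+z)A_+A_--B^2\,.
\label{concave}
\end{equation}

Consider first $\Lambda>0$. Then $H$ tends to a positive limit and $s^2$
has a simple zero at $T$. By Eq.~\eqref{qbound}, $\theta_\pm\geq H-s>0$,
so $A_\pm\geq0$ and $F'\geq(H-s)E$. Since $A_+^2+A_-^2\geq2A_+A_-$ and
$2(1-z^2)+4(1+z)\geq6$, Eqs.~\eqref{concave} and~\eqref{Nbound} give
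\begin{equation}
F''\leq\chi E^2+6\xi^+\xi^-\left(H^2-s^2-\theta_+\theta_-\right)
\leq CsE\,F'\,,
\end{equation}
for some constant $C$. As $\int sE\,d\sigma\leq\int dt/s<\infty$, the
function $F'$ is bounded, and so is $E$. The affine length $\int N\,dt/E$
then diverges, because $\int dt/s^2$ does.

Now let $\Lambda=0$. Then $s=\lambda^{-1}\cos\lambda t$, and
$\delta=s-H=s(1-\sin\lambda t)$ obeys $0\leq\delta\leq\lambda^2s^3$.
Define
\begin{equation}
\hat\theta_\pm=\theta_\pm+\delta=s+q_0\pm q_1\,,\qquad
P=\xi^+\hat\theta_++\xi^-\hat\theta_-=F'+\delta E\,,\qquad Q=sE\,.
\end{equation}
By Eq.~\eqref{qbound}, $0\leq\hat\theta_\pm\leq2s$. It follows that
$P\geq0$, $|A_+|+|A_-|\leq F'+2\delta E$, and
$A_+A_-\geq-\frac12s\delta E^2$. Moreover $\mu\leq0$, and
$\chi\leq400\lambda^2s^4$ by Eq.~\eqref{Nbound}. So Eq.~\eqref{concave}
gives
\begin{equation}
F''\leq cs^2Q^2-B^2\,,\qquad c=404\lambda^2\,.
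\label{ineq1}
\end{equation}

We also need an inequality for $Q$. The geodesic equation gives
\begin{equation}
\begin{split}
\frac{E'}{E}&=-E(\alpha v+kv^2)
-\frac{|\xi_\perp|^2}{2E}(\theta_++\theta_-+\eta_++\eta_-)\\
&\leq-E(\alpha v+kv^2)+4\left(|A_+|+|A_-|\right)+3B\,,
\end{split}
\label{energy}
\end{equation}
where we used $\xi^\pm\leq E$ and $|\xi^\pm\eta_\pm|\leq|B_\pm|+|A_\mp|$.
Equation~\eqref{abound} implies
$\pm\alpha\geq-0.2\,s+3q_0-6\hat\theta_\pm$. Choose the sign to be that of
$v$, and recall that $k=s-2q_0-\delta$ and $q_0\geq-s$. Then
\begin{equation}
\begin{split}
\alpha v+kv^2+6|v|\hat\theta_\pm+\delta
&\geq s\left(v^2-0.2|v|\right)+q_0\left(3|v|-2v^2\right)\\
&\geq s\left(3v^2-3.2|v|\right)\geq-\tfrac67s\,.
\end{split}
\end{equation}
Since $|v|E\hat\theta_\pm\leq P$, this yields
$-E(\alpha v+kv^2)\leq6F'+7\delta E+\frac67Q$. On the other hand,
$N\leq1/s^2$ gives $s'/s=-HE/(s^2N)\leq-Q+\delta E$. Adding this to
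Eq.~\eqref{energy}, and using $\delta E\leq\lambda^2s^2Q$, we find for
small $s$
\begin{equation}
\frac{Q'}{Q}\leq10F'+3B-\frac Q7+16\,\delta E\leq10F'+3B-\frac Q8\,.
\label{ineq2}
\end{equation}

The negative term in each of Eqs.~\eqref{ineq1} and~\eqref{ineq2} absorbs
a positive term in the other. Indeed, let $J=F'+16cs^2Q$, so that
$J\geq P\geq0$ and $J\geq F'$. As $s$ decreases,
\begin{equation}
J'\leq160cs^2QF'-cs^2Q^2+48cs^2QB-B^2\leq160cs^2Q\,J-\tfrac12B^2\,,
\end{equation}
the last step holding once $1152cs^2\leq1$. Now
$\int s^2Q\,d\sigma=\int s^3N\,dt\leq\int s\,dt$ is finite. By Gronwall's
inequality $J$ is bounded, and then $\int B^2d\sigma$ is finite.

Suppose that the affine length were finite. Then $\int B\,d\sigma$ would
be finite by the Cauchy-Schwarz inequality. Since $F'\leq J$,
Eq.~\eqref{ineq2} would bound $Q$, and $\int Q\,d\sigma$ would be finite.
But Eq.~\eqref{Nbound} gives
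$\int Q\,d\sigma=\int sN\,dt\geq\frac1{200}\int dt/s=\infty$. The geodesic
is therefore complete.

Together with Secs.~\ref{sec:bounds} and~\ref{sec:bounce}, this proves our
main result. {\it Let $0\leq\Lambda<\kappa\rho_c$, and give any smooth
Gowdy symmetric data on the three-torus that satisfy the
constraints~\eqref{constraint} at a time $|t_0|<T$. Then the field
equations of the action~\eqref{cuscuton} have a unique smooth solution of
the form~\eqref{metric} on $-T<t<T$ with these data. All its timelike and
null geodesics are complete to the past and to the future. Its volume
element has a single bounce, at $t=0$, at every point of space, and its
mean density~\eqref{meandensity} obeys the modified Friedmann
equation~\eqref{meanfriedmann} exactly.}

\section{Conclusions}
\label{sec:conclusions}

The Gauss-Bonnet description of the loop quantum cosmology bounce can be
made exact. With an independent connection, the
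Lagrangian~\eqref{lagrangian} holds at all densities up to $\rho_c$ and
for all matter with $\rho>0$ and $\rho+p\geq0$, and the variable $b$ of
loop quantum cosmology is a component of that connection. For the cuscuton
action with the same Friedmann equation, we have answered the question of
smoothness and viability raised in~\cite{TVL} at the fully nonlinear level
within Gowdy symmetry. No concentration of scalar field or of
gravitational waves prevents the bounce or makes a causal geodesic
incomplete. In general relativity with $\Lambda=0$, by contrast, such
universes have a crushing singularity~\cite{Rendall}.

The two results concern different actions. The first is defined only for
$\cR^2>6\cG$ and has a ghost in the early contracting phase, so it should
be regarded as an action for the homogeneous dynamics. For the second, we
have not shown that the curvature stays uniformly bounded as $t\to\pm T$,
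and we do not claim that its inhomogeneous solutions agree with those of a
loop quantization. The next cases to examine are Killing vectors with
nonzero twist, and universes with less symmetry, where black holes can
form before the bounce.

\end{document}
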